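\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Examples on the Spectrum of $A(\Omega)$ in $\C^2$ and $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A38, 46J15. Secondary 32E20, 32E30.}
\keywords{Maximal ideal space, Stein neighborhood basis, polynomial
convexity, $s$-H-convexity.}

\begin{abstract}
We construct a bounded domain $\Omega$ in $\C^2$ whose closure is
rationally convex, and hence has a Stein neighborhood basis, although the
spectrum of $A(\Omega)$ is strictly larger than $\ol\Omega$. In $\C^3$ we
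give such examples with polynomially convex closure.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subseteq\C^n$, let $A(\Omega)$ be the algebra
of continuous functions on $\ol\Omega$ that are holomorphic on $\Omega$.
It is called \emph{natural} if its spectrum is $\ol\Omega$, i.e.\ if every
character is evaluation at a point of $\ol\Omega$. Equivalently, the
equation $\sum f_jg_j=1$ can be solved in $A(\Omega)$ whenever
$f_1,\dots,f_m\in A(\Omega)$ have no common zero on $\ol\Omega$.

R.\ Arens \cite{Ar} proved that $A(\Omega)$ is always natural if $n=1$.
For $n\geq2$ pseudoconvexity does not suffice: N.\ Sibony \cite{Si} found
a pseudoconvex domain whose bounded holomorphic functions all extend beyond
its closure. That closure has no Stein neighborhood basis. In the positive
direction, M.\ Hakim and N.\ Sibony \cite{HS} proved naturality for
pseudoconvex domains with $\mathcal C^\infty$ boundary, and H.\ Rossi
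\cite{Ro2} proved that the uniform closure of $\mathcal O(K)$ has spectrum
$K$ whenever the compact set $K$ has a Stein neighborhood basis.

This leaves the problem whether $A(\Omega)$ itself is natural whenever
$\ol\Omega$ has a Stein neighborhood basis. An affirmative answer is
sometimes quoted as known, see \cite[Section 10]{KR} and
\cite[Section 2]{Pa}; the latter refers to Rossi's theorem. But
$\mathcal O(\ol\Omega)$ need not be dense in $A(\Omega)$, and we know of
neither a proof nor an earlier counterexample. We show that the answer is
negative in every dimension $n\geq2$.

\begin{theorem}\label{thm2}
There exists a bounded domain $\Omega\subseteq\C^2$ with
$\Omega=\inte\ol\Omega$, such that:
\begin{itemize}
\item $\ol\Omega$ is rationally convex, and so has a Stein neighborhood
basis,
\item $A(\Omega)$ is \emph{not} natural.
\end{itemize}
\end{theorem}

In $\C^3$ much stronger hypotheses are insufficient as well. Following
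J.\ Chaumat and A.-M.\ Chollet \cite{CC}, see also A.\ Dufresnoy
\cite{Du}, a compact set is \emph{$s$-H-convex} if, for some $c\in(0,1]$
and all $\epsilon\in(0,1]$, there is a pseudoconvex open set lying between
its $c\epsilon^s$-neighborhood and its $\epsilon$-neighborhood.

\begin{theorem}\label{thm3}
There exist bounded domains $\Omega_1,\Omega_2\subseteq\C^3$, each equal
to the interior of its closure, such that $\ol\Omega_1$ and $\ol\Omega_2$
are polynomially convex and:
\begin{enumerate}
\item $\Omega_1$ is biholomorphic to the tridisc and $\ol\Omega_1$ is
$2$-H-convex, but $A(\Omega_1)$ is \emph{not} natural;
\item $0\in\Omega_2$, and $A(\Omega_2)$ has a character that annihilates
the coordinate functions but is \emph{not} evaluation at $0$.
\end{enumerate}
\end{theorem}

All these domains are pseudoconvex, and products with polydiscs give
non-natural algebras in higher dimensions. By (2), the ideal generated by
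the coordinates is not even dense in $\{f\in A(\Omega_2)\colon f(0)=0\}$.
We do not know whether the closure in Theorem \ref{thm2} can be chosen
polynomially convex.

The examples have irregular boundary, and the functions that detect the
additional characters are not smooth on the closure. Both features are
unavoidable, by the following combination of known results.

\begin{proposition}\label{positive}
Let $\Omega\subseteq\C^n$ be a bounded domain whose closure has a Stein
neighborhood basis, and let $\chi$ be a character of $A(\Omega)$. Then
$q=(\chi(z_1),\dots,\chi(z_n))$ lies in $\ol\Omega$, and $\chi(f)=f(q)$
for every $f\in A(\Omega)$ that has a $\mathcal C^2$ extension to $\C^n$.
If $b\Omega$ is locally the graph of a continuous function, then
$A(\Omega)$ is natural.
\end{proposition}

Section \ref{prelim} fixes notation and explains the constructions
informally. In Section \ref{characters} we give two geometric conditions
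that force additional characters. We realize them by domains in $\C^2$ in
Section \ref{dimtwo} and in $\C^3$ in Section \ref{dimthree}. The
auxiliary lemmas of those two sections and Proposition \ref{positive} are
proved in Section \ref{remaining}.

\section{Preliminaries}\label{prelim}

We write $\Delta$ for the open unit disc, $bM$ for the boundary of a set
$M$ and $M(\rho)$ for its open $\rho$-neighborhood. For compact
$Y\subseteq\C^n$, let $H(Y)$ be the uniform closure on $Y$ of the
functions holomorphic near $Y$. The set $Y$ is \emph{rationally convex} if
for each $q\notin Y$ some polynomial vanishes at $q$ and has no zero on
$Y$. We use the following known results; see \cite{St} for all of them.

\begin{enumerate}
\item[(F1)] Rational and polynomial convexity are preserved by
intersections. A set with either property has a Stein neighborhood basis,
and a basis of compact semialgebraic neighborhoods with the same property.
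Products of compact planar sets are rationally convex. On a rationally
convex set $Y$, the quotients $P/Q$ of polynomials with $Q$ zero-free on
$Y$ are dense in $H(Y)$.
\item[(F2)] Components of polynomially convex sets are polynomially
convex. So is the union of two polynomially convex sets, if one of them is
finite or if they lie in disjoint compact convex sets.
\item[(F3)] (G.\ Stolzenberg \cite{Sto}.) Let $Y$ be polynomially convex
with finitely many components. Let $\Gamma$ be a smooth arc meeting $Y$
only in its endpoints, and let these lie in different components, so that
$\check H^1(Y\cup\Gamma,\mathbb Z)\to\check H^1(Y,\mathbb Z)$ is
injective. Then $Y\cup\Gamma$ is polynomially convex, and every continuous
$f$ on $Y\cup\Gamma$ with $f|_Y\in H(Y)$ lies in $H(Y\cup\Gamma)$.
\item[(F4)] (H.\ Rossi \cite{Ro1}.) A relatively open subset of the
polynomial hull $\widehat Y$ that misses $Y$ is contained in the
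polynomial hull of its relative boundary.
\end{enumerate}

We now fix a Swiss cheese, a type of set going back to A.\ Roth
\cite{Rot}. Choose open discs $D_k$, $k\geq1$, with centers $c_k$ and
radii $\varrho_k$, whose closures are pairwise disjoint subsets of
$\Delta\setminus\{0\}$, whose union is dense in $\Delta$, and which
satisfy
\begin{equation}\label{small}
\sum_{k\geq1}\frac{\log(2/|c_k|)}{\log(2/\varrho_k)}\leq\frac12 .
\end{equation}
To do so, take for $c_k$ the first point of a fixed dense sequence in
$\Delta\setminus\{0\}$ outside $\ol D_1\cup\dots\cup\ol D_{k-1}$, and then
take $\varrho_k$ small enough. Put
\begin{gather*}
X_m=\ol\Delta\setminus(D_1\cup\dots\cup D_m),\qquad
X=\bigcap_mX_m,\qquad L=\ol\Delta\times X,\\
E_m=\{(1+1/m)\alpha\colon\alpha^m=1\},\qquad
G_m=(E_m\times X_m)\cup(\ol\Delta\times E_m).
\end{gather*}
The compact set $L\subseteq\C^2$ is connected, nowhere dense and
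rationally convex, and it contains $0$. The sets $G_m$ are disjoint from
$L$ and lie in any given neighborhood of $L$ for large $m$. Coordinates
are denoted by $(z,w)$ in $\C^2$ and by $(z,t)=(z_1,z_2,t)$ in $\C^3$,
where we set
\[
B=\ol\Delta^2\times\{0\},\qquad B^*=b(\Delta^2)\times\{0\}.
\]

Two of our domains are built by induction, in the following format.

\begin{definition}
A compact set $N\supseteq C$ is \emph{$\rho$-close} to the compact set $C$
if $N\subseteq C(\rho)$ and $bC\subseteq(\C^n\setminus N)(\rho)$.

Consider triples $(C_j,N_j,F_j)$, $j\geq0$, where $C_j\subseteq N_j$ are
compact, $C_j$ is nonempty and connected, and $F_j$ is continuous on
$\C^n$ and holomorphic near $C_j$. They form an \emph{admissible sequence}
if, for $j\geq1$,
\[
C_{j-1}\subseteq\inte C_j,\qquad N_j\subseteq N_{j-1},\qquad
|F_j-F_{j-1}|\leq4^{-j},
\]
and $N_j$ is $1/j$-close to $C_j$.
\end{definition}

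\begin{lemma}\label{limit}
For an admissible sequence, $\Omega=\bigcup C_j$ is a bounded domain,
$\ol\Omega=\bigcap N_j$, $\Omega=\inte\ol\Omega$, and $F=\lim F_j$ belongs
to $A(\Omega)$.
\end{lemma}

\begin{proof}
Clearly $\Omega$ is open and connected, and $F$ is continuous on $\C^n$
and holomorphic on $\Omega$. Let $K=\bigcap N_j$. We have
$C_k\subseteq N_j$ for all $j,k$ and $N_j\subseteq C_j(1/j)$, so
$K=\ol\Omega$. If $q\in K\setminus\Omega$, then a point of $C_j$ nearest
to $q$ lies on $bC_j$. Hence $q$ is within $2/j$ of $\C^n\setminus K$ for
all $j$, and $q\notin\inte K$.
\end{proof}

Two observations will supply $F_j$ and $N_j$.
\begin{enumerate}
\item[(O1)] Let $F$ be continuous on $\C^n$ with $F|_C\in H(C)$, let
$U\supseteq C$ be open and let $\epsilon>0$. Then there is a continuous
$F'$, holomorphic near $C$ and equal to $F$ outside a compact subset of
$U$, with $|F'-F|\leq\epsilon$. Indeed, take $F'=F+\theta(g-F)$, where $g$
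is holomorphic near $C$, $|g-F|<\epsilon$ on $C$, and $\theta$ is a cutoff
function equal to $1$ near $C$ and supported sufficiently close to $C$.
\item[(O2)] Let $C\subseteq Y\subseteq C(\rho)$, where $C,Y$ are compact
and $Y\setminus C$ is nowhere dense. Then every small enough compact
neighborhood of $Y$ is $\rho$-close to $C$. Indeed, $bC$ lies in the
closure of $\C^n\setminus Y$, hence in $Z(\rho)$ for a finite set $Z$
disjoint from $Y$.
\end{enumerate}

Here is the idea, stated \emph{informally}. If analytic discs in $\Omega$
converge to a disc in $b\Omega$, then every $f\in A(\Omega)$ is
holomorphic on the limit disc. Enough limit discs trigger a Hartogs
phenomenon: the values of $f$ on certain circles extend holomorphically to
further discs. If those discs were not contained in $\ol\Omega$, the
Kontinuit\"atssatz would rule out a Stein neighborhood basis. So we put
them into $\ol\Omega$, but let $\Omega$ approach their interiors only
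through thin tubes, which impose no holomorphy in the limit. Then $f$ has
two values at the center of such a disc, its actual value and the value of
the extension, and both are characters. In $\C^3$ all of this fits into a
complex hyperplane. In $\C^2$ an open family of discs would be interior to
$\ol\Omega$, so the discs have to be parametrized by the nowhere dense set
$X$. Condition \eqref{small} lets analytic continuation pass through $X$
nevertheless.

The use of limits of discs is inherited from Sibony's example \cite{Si},
and the idea of fattening a thin polynomially convex counterexample from
E.\ Kallin \cite{Ka}.

\section{Regarding Characters}\label{characters}

We begin with the simpler situation in $\C^3$.

\begin{lemma}\label{char3}
Let $\Omega\subseteq\C^3$ be a bounded domain with $B\subseteq\ol\Omega$.
Assume that for each $\alpha\in b\Delta$ the maps
$\zeta\mapsto(\alpha,\zeta,0)$ and $\zeta\mapsto(\zeta,\alpha,0)$ are
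uniform limits of holomorphic maps $\Delta\to\Omega$. Then the mean value
over the torus $(b\Delta)^2\times\{0\}$ is a character of $A(\Omega)$.
\end{lemma}

\begin{proof}
Every $f\in A(\Omega)$ is uniformly continuous, so $f(\alpha,\cdot,0)$ and
$f(\cdot,\alpha,0)$ are holomorphic on $\Delta$. Hence a Fourier
coefficient of $f$ on the torus vanishes if one of its indices is
negative. So the restriction of $f$ to the torus has a unique extension
$\hat f\in A(\Delta^2)$. By uniqueness $f\mapsto\hat f$ is multiplicative,
and the mean value is $\hat f(0)$.
\end{proof}

In $\C^2$ we run the classical moment argument of Hartogs and Levi with
the parameter in $X$.

\begin{lemma}\label{char2}
Let $\Omega\subseteq\C^2$ be a bounded domain with $L\subseteq\ol\Omega$
and with $G_m\subseteq\Omega$ for infinitely many $m$. Then the mean value
over the circle $b\Delta\times\{0\}$ is a character of $A(\Omega)$.
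\end{lemma}

\begin{proof}
Let $f\in A(\Omega)$ with $|f|\leq1$, and extend $f$ to a continuous
function with compact support. It suffices to show that
$f(\cdot,0)|_{b\Delta}$ extends to an element of $A(\Delta)$. So we fix
$l\geq1$, put
\[
g(w)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta},w)e^{il\theta}\,d\theta,
\qquad
g_m(w)=\frac1m\sum_{\zeta\in E_m}f(\zeta,w)
\Big(\frac{\zeta}{|\zeta|}\Big)^l,
\]
and prove that $g(0)=0$. We consider only those $m$ with
$G_m\subseteq\Omega$.

The function $g_m$ is holomorphic near $X_m$ and bounded by $1$ on $X_m$,
and $g_m\to g$ uniformly. Since $\ol\Delta\times E_m\subseteq\Omega$, we
have $g=0$ on $E_m$. By continuity $g=0$ on $b\Delta$. Given
$\epsilon\in(0,1)$, it follows that $|g_m|\leq\epsilon$ on $b\Delta$ for
large $m$. The function
\[
u_m(w)=\sum_{k\leq m}\frac{\log(2/|w-c_k|)}{\log(2/\varrho_k)}
\]
is harmonic near $X_m$, nonnegative on $X_m$, and at least $1$ on
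$bD_1\cup\dots\cup bD_m$. Therefore $\log|g_m|\leq(1-u_m)\log\epsilon$ on
$bX_m$, and hence on $X_m$. Now \eqref{small} gives
$|g_m(0)|\leq\sqrt\epsilon$. Letting $m\to\infty$ and then $\epsilon\to0$,
we get $g(0)=0$.
\end{proof}

\section{Existence of the Domain in $\C^2$}\label{dimtwo}

We have to join infinitely many of the sets $G_m$ and thicken the result
without losing rational convexity. The following two lemmas, proved in
Section \ref{remaining}, allow this.

\begin{lemma}\label{split}
Let $Y,C\subseteq\C^2$ be disjoint compact sets with rationally convex
union. Then:
\begin{enumerate}
\item $C$ is rationally convex, and there is a $\rho>0$ such that
$Y'\cup C$ is rationally convex for every rationally convex
$Y'\subseteq Y(\rho)$;
\item if $C$ is connected, it has arbitrarily small connected compact
neighborhoods $C'$ for which $Y\cup C'$ is rationally convex.
\end{enumerate}
\end{lemma}

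\begin{lemma}\label{segments}
Let $Y\subseteq\C^2$ be rationally convex and let $\Gamma$ be a finite
union of compact line segments and points. Then $Y\cup\Gamma$ is
rationally convex, and every continuous $f$ on $Y\cup\Gamma$ with
$f|_Y\in H(Y)$ lies in $H(Y\cup\Gamma)$.
\end{lemma}

We also need two properties of $L$.

\begin{lemma}\label{aboutL}
The sets $L\cup G_m$ are rationally convex. If $V\supseteq L$ is open and
connected, then $V\setminus L$ is connected.
\end{lemma}

\begin{proof}
The product $(\ol\Delta\cup E_m)\times2\ol\Delta$ is the disjoint union of
$\ol\Delta\times2\ol\Delta$ and $E_m\times2\ol\Delta$. By Lemma
\ref{split}(1) we keep rational convexity if we replace these two pieces,
one after the other, by their subsets $\ol\Delta\times(X\cup E_m)$ and
$E_m\times X_m$. This gives $L\cup G_m$.

Choose $\rho>0$ with $U=(1+\rho)\Delta\times X(\rho)\subseteq V$. The set
$\{1<|z|<1+\rho\}\times X(\rho)$ is connected. Every other point of
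$U\setminus L$ has $w\notin X$ and is joined to that set within
$(1+\rho)\Delta\times\{w\}$. So $U\setminus L$ is connected. Finally, a
path in $V$ from a point of $V\setminus L$ to $L$ meets $U\setminus L$
before it meets $L$.
\end{proof}

Fix a continuous function $h$ on $\C^2$ with compact support in $\Delta^2$
and $h(0)=1$. Note that $h$ vanishes near every $G_m$.

\begin{proposition}\label{induction2}
There is an admissible sequence in $\C^2$ such that, for all $j$:
\begin{enumerate}
\item $C_j\cap L=\emptyset$, and $L\cup C_j$ and $N_j$ are rationally
convex;
\item $L\cup C_j$ lies in a single component $V_j$ of $\inte N_j$;
\item $F_j=h$ near $L$;
\item if $j\geq1$, then $G_m\subseteq C_j$ for some $m\geq j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_0=\{(2,0)\}$, let $N_0$ be the closed ball of radius $3$ about $0$,
and let $F_0=h$. Assume that the triple with index $j-1$ has been found.

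For large $m\geq j$ the set $G_m$ lies in $V_{j-1}$, the function
$F_{j-1}$ vanishes near $G_m$, and $L\cup G_m\cup C_{j-1}$ is rationally
convex, by Lemmas \ref{aboutL} and \ref{split}(1). Fix such an $m$. Then
$G_m\cup C_{j-1}$ is rationally convex too, by Lemma \ref{split}(1).

Choose $\rho\in(0,1/j]$ with $L(\rho)\subseteq V_{j-1}$, and a finite set
$Z\subseteq V_{j-1}\setminus L$ with $L\subseteq Z(\rho)$. The open set
$V_{j-1}\setminus L$ is connected and $G_m$ has finitely many components.
So there is a finite union of segments $\Gamma$ with
$Z\subseteq\Gamma\subseteq V_{j-1}\setminus L$ for which
\[
C=C_{j-1}\cup G_m\cup\Gamma
\]
is connected. By Lemma \ref{segments}, $L\cup C$ is rationally convex and
$F_{j-1}|_C\in H(C)$. Observation (O1) with $U=\C^2\setminus L$ gives a
function $F_j$, holomorphic near $C$ and equal to $h$ near $L$, with
$|F_j-F_{j-1}|\leq4^{-j}$. By Lemma \ref{split}(2), $C$ has a connected
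compact neighborhood $C_j\subseteq V_{j-1}\setminus L$, near which $F_j$
is holomorphic, such that $L\cup C_j$ is rationally convex.

A shortest segment $\sigma$ from $C_j$ to $L$ has length less than $\rho$.
So $Y=L\cup C_j\cup\sigma$ is a connected subset of
$V_{j-1}\cap C_j(1/j)$, and it is rationally convex by Lemma
\ref{segments}. By (F1) and (O2), it has a rationally convex compact
neighborhood $N_j\subseteq V_{j-1}$ that is $1/j$-close to $C_j$. Property
(2) holds because $Y$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Omega$ and $F$ be given by Proposition \ref{induction2} and Lemma
\ref{limit}. Then $\ol\Omega=\bigcap N_j$ is rationally convex and
contains $L$, and $F=h$ on $L$. The character from Lemma \ref{char2}
annihilates $z$, $w$ and $F$. Since $F(0)=1$, these three functions have
no common zero, so the character is not a point evaluation.
\end{proof}

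\section{Existence of the Domains in $\C^3$}\label{dimthree}

The domain $\Omega_1$ will be a family of bidiscs that move slowly through
$\Delta^2$ as $t$ tends to the vertex of a sector. We describe a bidisc by
its center $a=(a_1,a_2)$ and its radii $r=(r_1,r_2)$, and set
\begin{align*}
\mathcal P&=\{(a,r)\in\C^2\times\R^2\colon r_i>0,\ |a_i|+r_i<1
\text{ for }i=1,2\},\\
\mathcal E&=\{(a,r)\in\ol{\mathcal P}\colon r=0\text{ or }|a_1|=1
\text{ or }|a_2|=1\}.
\end{align*}
So $\mathcal E$ describes the points of $\ol\Delta^2$ and the round discs
in the faces of $\Delta^2$. Put $\varphi(z)=1-\max(|z_1|,|z_2|)$. Then
\begin{equation}\label{constant}
\varphi(z)=\varphi(a)\quad\text{if }(a,r)\in\mathcal E
\text{ and }|z_i-a_i|\leq r_i\text{ for }i=1,2.
\end{equation}
The motion comes from the next lemma, proved in Section \ref{remaining}.

\begin{lemma}\label{motion}
There are a path $p\colon\R\to\mathcal P$, whose cluster set at $+\infty$
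is $\mathcal E$, and holomorphic functions $A_1,A_2,R_1,R_2,\Phi$ on
$\{\operatorname{Re}t>0\}$, such that for $i=1,2$:
\begin{enumerate}
\item $|A_i|+|R_i|<1$, $R_i\neq0$ and $|\arg R_i|<\pi/12$;
\item $1/|R_i(t)|\leq M(1+|\log|t||)$ for a constant $M$;
\item if $t_k\to0$ and $p(-\log|t_k|)\to(a,r)$, then $A_i(t_k)\to a_i$,
$R_i(t_k)\to r_i$ and $\Phi(t_k)\to\varphi(a)$.
\end{enumerate}
\end{lemma}

With the convex sector $S=\{0<|t|<1,\ |\arg t|<\pi/4\}$ we define
\[
\Omega_1=\{(z,t)\in\C^2\times S\colon|z_i-A_i(t)|<|R_i(t)|
\text{ for }i=1,2\}.
\]
This domain is biholomorphic to $\Delta^2\times S$, hence to $\Delta^3$.
It lies in $\Delta^2\times S$. Applying Lemma \ref{motion}(3) to the
points $(a,0)\in\mathcal E$, we find
\[
\ol\Omega_1=B\cup\{(z,t)\colon t\in\ol S\setminus\{0\},\
|z_i-A_i(t)|\leq|R_i(t)|\text{ for }i=1,2\}.
\]
Interior points of this set have $t\in S$, so $\Omega_1=\inte\ol\Omega_1$.

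\begin{lemma}\label{notnatural}
$A(\Omega_1)$ is not natural.
\end{lemma}

\begin{proof}
Define $F$ on $\ol\Omega_1$ by $F(z,t)=\Phi(t)$ for $t\neq0$ and
$F(z,0)=\varphi(z)$. To check continuity, let $(z^k,t_k)\to(z,0)$ in
$\ol\Omega_1$ with $t_k\neq0$. Every subsequence has a subsequence along
which $p(-\log|t_k|)$ tends to some $(a,r)\in\mathcal E$. Then
$|z_i-a_i|\leq r_i$, and $\Phi(t_k)\to\varphi(a)=\varphi(z)$ along it, by
\eqref{constant}. Thus $F\in A(\Omega_1)$.

For $\alpha\in b\Delta$ choose real $t_k\searrow0$ with
$p(-\log t_k)\to((\alpha,0),(0,1))\in\mathcal E$. The maps
\[
\Delta\to\Omega_1,\qquad
\zeta\mapsto(A_1(t_k),A_2(t_k)+R_2(t_k)\zeta,t_k),
\]
converge uniformly to $\zeta\mapsto(\alpha,\zeta,0)$. The other face is
treated symmetrically. So Lemma \ref{char3} gives a character. It
annihilates $z_1$, $z_2$, $t$ and $F$, which have no common zero since
$F(0)=1$.
\end{proof}

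\begin{lemma}\label{polyconvex}
$\ol\Omega_1$ is polynomially convex.
\end{lemma}

\begin{proof}
The polynomial hull lies in the convex set $\ol\Delta^2\times\ol S$, so
its part with $t=0$ is $B$. Let $\beta>0$. By Lemma \ref{motion}(2), the
functions $t^\beta/R_i$ and $t^\beta A_i/R_i$ extend continuously to
$\ol S$, with value $0$ at $0$. As $\ol S$ is convex, they are uniform
limits of polynomials there. Hence $t^\beta(z_i-A_i(t))/R_i(t)$ is a
uniform limit of polynomials on $\ol\Delta^2\times\ol S$. Its modulus is
at most $1$ on $\ol\Omega_1$, and therefore on the hull. Letting
$\beta\to0$ shows that the points of the hull with $t\neq0$ lie in
$\ol\Omega_1$.
\end{proof}

\begin{lemma}\label{hconvex}
$\ol\Omega_1$ is $2$-H-convex.
\end{lemma}

\begin{proof}
Let $0<\delta\leq1$. For $t\in\ol S(\delta)$ write $\tau=t+2\delta$ and
$\eta=\delta/|\tau|$. If $t_0\in\ol S$ and $|t-t_0|<\delta$, then
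$|\tau-t_0|<3\delta$ and $|\arg(\tau-t_0)|<\pi/6$. So $0<|\tau|<4$ and
$|\arg\tau|\leq\pi/4$. If moreover $t_0\neq0$, the Schwarz--Pick lemma on
the right half plane gives, for $\psi=A_i$ and $\psi=R_i$,
\begin{equation}\label{pick}
|\psi(\tau)-\psi(t_0)|\leq2\frac{|\tau-t_0|}{|\tau+\ol{t_0}|}
\leq\frac{6\delta}{\operatorname{Re}\tau}<9\eta .
\end{equation}
The arguments of $R_i(\tau)$ and $1/\tau$ differ by less than $\pi/3$, so
\begin{equation}\label{radius}
|R_i(\tau)|+22\eta\leq|R_i(\tau)+44\delta/\tau|\leq|R_i(\tau)|+44\eta .
\end{equation}
Let $W_\delta$ be the set of points in the convex domain
$(1+\delta)\Delta^2\times\ol S(\delta)$ with
\[
\left|\frac{z_i-A_i(\tau)}{R_i(\tau)+44\delta/\tau}\right|<1
\quad\text{for }i=1,2.
\]
It is open and pseudoconvex. We claim that
\[
\ol\Omega_1(\delta)\subseteq W_\delta\subseteq\ol\Omega_1(25\sqrt\delta).
\]
With $\delta=\epsilon^2/625$ this proves the lemma.

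Let $(z,t)$ have distance less than $\delta$ from a point
$(z^0,t_0)\in\ol\Omega_1$. If $t_0\neq0$, then \eqref{pick} and
$\delta<4\eta$ give
\[
|z_i-A_i(\tau)|<\delta+|R_i(\tau)|+18\eta<|R_i(\tau)|+22\eta .
\]
If $t_0=0$, then $\eta>1/3$ and $|z_i-A_i(\tau)|<3<22\eta$. In both cases
$(z,t)\in W_\delta$ by \eqref{radius}.

Conversely let $(z,t)\in W_\delta$, and pick $t_0\in\ol S$ with
$|t-t_0|<\delta$. If $|\tau|\leq4\sqrt\delta$, then $|t|\leq6\sqrt\delta$
and $(z,t)\in B(8\sqrt\delta)$. Otherwise $t_0\neq0$ and
$\eta<\sqrt\delta/4$, so \eqref{pick} and \eqref{radius} give
\[
|z_i-A_i(t_0)|<|R_i(t_0)|+62\eta<|R_i(t_0)|+16\sqrt\delta .
\]
The distance from $(z,t)$ to $\ol\Omega_1$ is then less than
$16\sqrt{2\delta}+\delta<25\sqrt\delta$.
\end{proof}

Lemmas \ref{notnatural}, \ref{polyconvex} and \ref{hconvex} prove part (1)
of Theorem \ref{thm3}. For part (2) we return to admissible sequences. We
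need one more lemma, also proved in Section \ref{remaining}.

\begin{lemma}\label{slice}
Let $Y\subseteq\C^3$ be polynomially convex, let $\Pi=\{t=c\}$, and let
$E$ be polynomially convex with $Y\cap\Pi\subseteq E\subseteq\Pi$. Then
$Y\cup E$ is polynomially convex.
\end{lemma}

\begin{proposition}\label{induction3}
There is an admissible sequence in $\C^3$ with $0\in C_0$ and $F_0(0)=1$
such that, for all $j$:
\begin{enumerate}
\item $C_j$ and $N_j$ are polynomially convex, and
$C_j\cap\{t=0\}\subseteq\frac12\Delta^2\times\{0\}$;
\item $B\cup C_j$ lies in a single component $V_j$ of $\inte N_j$;
\item $F_j=0$ near $B^*$;
\item if $j\geq1$ and $\alpha^j=1$, then $C_j$ contains discs
$\{\alpha\}\times\ol\Delta\times\{c\}$ and
$\ol\Delta\times\{\alpha\}\times\{c'\}$ with $|c|,|c'|<1/j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_0$ and $N_0$ be the closed balls of radii $1/4$ and $3$ about $0$.
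Let $F_0$ be continuous, equal to $1$ near $C_0$ and to $0$ near $B^*$.
Assume that the triple with index $j-1$ has been found.

Choose $2j$ discs as in (4), at pairwise distinct heights $c\neq0$. If the
heights are small enough, the discs lie in $V_{j-1}$, the function
$F_{j-1}$ vanishes near them, and at each of these heights the slice
$C_{j-1}\cap\{t=c\}$ lies in $\frac12\Delta^2\times\{c\}$. The union of
that slice and the corresponding disc is polynomially convex by (F2).
Applying Lemma \ref{slice} once for each disc, we see that the union of
$C_{j-1}$ and all the discs is polynomially convex. Add to it a finite set
$Z\subseteq V_{j-1}\setminus\{t=0\}$ with $B\subseteq Z(1/j)$. The
resulting set $Y$ is polynomially convex and has finitely many components,
and $F_{j-1}|_Y\in H(Y)$.

Every component of $Y$ meets the connected open set
$V_{j-1}\setminus\{t=0\}$. Join two components by a smooth arc in this
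open set, and pass to a subarc that meets $Y$ only in its endpoints, lying
in different components. By (F3) we may add the subarc to $Y$, which lowers
the number of components. After finitely many steps we obtain a connected
polynomially convex set $C$ with $Y\subseteq C\subseteq V_{j-1}$,
\[
C\cap\{t=0\}=C_{j-1}\cap\{t=0\}\qquad\text{and}\qquad F_{j-1}|_C\in H(C).
\]
Observation (O1) with $U=\C^3\setminus B^*$ and $\epsilon=4^{-j}$ gives
$F_j$. Let $C_j$ be the component containing $C$ of a polynomially convex
compact neighborhood of $C$. If that neighborhood is small enough, then
$C_j$ lies in $V_{j-1}$ and satisfies (1), and $F_j$ is holomorphic near
$C_j$.

The set $B\cup C_j$ is connected, lies in $V_{j-1}\cap C_j(1/j)$, and is
polynomially convex by Lemma \ref{slice}. By (F1) and (O2) it has a
polynomially convex compact neighborhood $N_j\subseteq V_{j-1}$ that is
$1/j$-close to $C_j$.
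\end{proof}

Let $\Omega_2$ and $F$ be given by Proposition \ref{induction3} and Lemma
\ref{limit}. Then $0\in\Omega_2$, and $\ol\Omega_2$ is polynomially convex
and contains $B$. By (4), Lemma \ref{char3} applies. Its character
annihilates the coordinate functions, and it annihilates $F$ because $F=0$
on $B^*$. On the other hand $|F(0)-1|\leq1/3$. This completes the proof of
Theorem \ref{thm3}.

\section{Remaining Proofs}\label{remaining}

We first treat the three convexity lemmas. They are of a standard kind,
and we include the arguments for completeness.

\begin{proof}[Proof of Lemma \ref{split}]
We first show the following.
\begin{itemize}
\item[$(*)$] If $N',N''$ are disjoint compact sets with rationally convex
union, and $Y'\subseteq N'$ is rationally convex or empty, then
$Y'\cup N''$ is rationally convex.
\end{itemize}
Only points $q\in N'\setminus Y'$ need consideration. Choose a polynomial
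$P$ with $P(q)=0$ and $|P|>2$ on $Y'$. The function equal to $P$ near $N'$
and to $3$ near $N''$ is holomorphic. By (F1) it differs by less than $1$
on $N'\cup N''$ from some $g=P_1/P_2$ with $P_2$ zero-free there. Then
$|g(q)|<1$, while $|g|>1$ on $Y'\cup N''$. So $P_1-g(q)P_2$ vanishes at
$q$ and has no zero on $Y'\cup N''$.

By $(*)$, both $Y$ and $C$ are rationally convex. A small semialgebraic
rationally convex neighborhood $N$ of $Y\cup C$ is a disjoint union of
compact neighborhoods $N'$ of $Y$ and $N''$ of $C$. Applying $(*)$ twice,
we find that $N'\cup C$ and then $Y'\cup C$ are rationally convex, for
every rationally convex $Y'\subseteq N'$. This proves (1). For (2), let
$C'$ be the component of $N$ containing $C$. It is a neighborhood of $C$,
and $N\setminus C'$ is compact because $N$ has finitely many components.
Now apply $(*)$ to $Y\subseteq N\setminus C'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{segments}]
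Let $q\notin Y\cup\Gamma$, and let $P$ be a polynomial vanishing at $q$
with no zero on $Y$. Almost every complex line through $q$ misses
$\Gamma$; let $\ell=0$ be an affine equation of such a line. The set
$(P/\ell)(\Gamma)$ has area zero. For small $c$ outside it, $P-c\ell$
vanishes at $q$ and has no zero on $Y\cup\Gamma$. So $Y\cup\Gamma$ is
rationally convex.

For the approximation we use the argument of Hartogs and Rosenthal. Let
$q\in\Gamma\setminus Y$ and $q'\neq q$. By the first part there is a
polynomial $P$ vanishing at $q$ with no zero on $Y\cup\{q'\}$. Choose a
real $\theta\in\mathcal C^\infty_c(\C)$ with $\theta(0)=1$ whose support
misses $P(Y\cup\{q'\})$. In the formula
\[
\theta(\zeta)=\frac1\pi\int\frac{\theta_{\bar\xi}(\xi)}{\zeta-\xi}\,dA(\xi),
\]
omit from the domain of integration a neighborhood of $P(\Gamma)$ of small
area. The result is uniformly close to $\theta$ and holomorphic near
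$P(Y\cup\Gamma)$. So $\theta\circ P\in H(Y\cup\Gamma)$. This function is
real, vanishes on $Y\cup\{q'\}$ and equals $1$ at $q$. By the
Stone--Weierstrass theorem, $H(Y\cup\Gamma)$ contains every continuous
function vanishing on $Y$.

Finally let $f$ be as in the lemma and let $\epsilon>0$. By (F1),
$|f-P/Q|<\epsilon$ on $Y$ for some polynomials $P,Q$ with $Q$ zero-free on
$Y$. Since $Q(\Gamma)$ has area zero, adding a small constant makes $Q$
zero-free on $\Gamma$ too. Then $f-P/Q$ is within $\epsilon$ of a
continuous function vanishing on $Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slice}]
Let $T$ be the polynomial hull of $Y\cup E$. For $q\notin Y\cup\Pi$ choose
a polynomial $P$ with $P(q)=1$ and $|P|<1$ on $Y$. The polynomials
$(t-c)P^k$ show that $q\notin T$. So the relatively open set
$T\setminus(Y\cup E)$ lies in $\Pi$, and its relative boundary lies in
$(Y\cup E)\cap\Pi=E$. By (F4) it is contained in $\widehat E=E$, hence
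empty.
\end{proof}

Next we construct the moving bidiscs.

\begin{proof}[Proof of Lemma \ref{motion}]
The set $\mathcal P$ is bounded, open and convex. The set
$\mathcal E\subseteq b\mathcal P$ is compact, and it is connected because
the radii can be shrunk to $0$ within $\mathcal E$. The open set
$U_j=\mathcal P\cap\mathcal E(1/j)$ is the union of the convex sets cut
out of $\mathcal P$ by the balls of radius $1/j$ centered on
$\mathcal E$. Two of these meet if their centers are less than $1/j$
apart, so $U_j$ is connected. For each $j$ choose a polygonal path in
$U_j$ that passes within $1/j$ of every point of $\mathcal E$ and ends in
$U_{j+1}$, where the next path starts. Concatenate these paths,
parametrize by arc length and extend constantly to $(-\infty,0]$. This
gives a $1$-Lipschitz path $\gamma\colon\R\to\mathcal P$ whose cluster set
at $+\infty$ is $\mathcal E$.

We now slow $\gamma$ down. Let $d$ denote the distance to $b\mathcal P$.
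On $\mathcal P$ we have
\begin{equation}\label{dist}
0<d(a,r)\leq\min\{r_i,\,1-|a_i|-r_i\}<1\quad\text{for }i=1,2.
\end{equation}
Fix $\lambda\in(0,1]$ with
$\lambda\pi^{-1/2}e^{\pi^2/4}\int_\R e^{-u^2+|u|}\,du\leq1/4$, and solve
\[
\kappa'=\lambda\,d(\gamma(\kappa))^2,\qquad\kappa(0)=0.
\]
The right hand side is a positive bounded Lipschitz function of $\kappa$,
so $\kappa$ is an increasing homeomorphism of $\R$. Put
$p=\gamma\circ\kappa$ and $\varepsilon=d\circ p$. Then $p$ has cluster set
$\mathcal E$, and $\varepsilon(x)\to0$ as $x\to+\infty$. Both $p$ and
$\varepsilon$ are Lipschitz, with
$|p'|,|\varepsilon'|\leq\lambda\varepsilon^2$ almost everywhere. Hence
$1/\varepsilon$ and $\log\varepsilon$ are $1$-Lipschitz, which gives
\begin{equation}\label{slow}
\frac1{\varepsilon(x)}\leq\frac1{\varepsilon(0)}+|x|,\qquad
|p(x+u)-p(x)|\leq\lambda\varepsilon(x)e^{|u|}.
\end{equation}

For a $1$-Lipschitz function $\psi\colon\ol{\mathcal P}\to\C$ and for
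$\operatorname{Re}t>0$ define
\[
\tilde\psi(t)=\frac1{\sqrt\pi}\int_\R e^{-(u+\log t)^2}\psi(p(u))\,du .
\]
This is holomorphic in $t$. The kernel has integral $1$, and with
$x=-\log|t|$ its modulus is at most $\pi^{-1/2}e^{\pi^2/4}e^{-(u-x)^2}$.
So \eqref{slow} and the choice of $\lambda$ give
\begin{equation}\label{smooth}
|\tilde\psi(t)-\psi(p(x))|\leq\varepsilon(x)/4 .
\end{equation}
Let $A_i$, $R_i$ and $\Phi$ be the functions $\tilde\psi$ for
$\psi(a,r)=a_i$, $r_i$ and $\varphi(a)$ respectively. Property (3) follows
from \eqref{smooth}. Writing $p(x)=(a,r)$, we get from \eqref{dist} and
\eqref{smooth} that
\[
|A_i(t)|+|R_i(t)|\leq|a_i|+r_i+\varepsilon(x)/2<1,\qquad
|R_i(t)-r_i|\leq r_i/4 .
\]
Since $\arcsin(1/4)<\pi/12$, this proves (1). It also gives
$|R_i(t)|\geq3\varepsilon(x)/4$, so (2) follows from \eqref{slow}.
\end{proof}

It remains to prove the positive statement from the introduction.

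\begin{proof}[Proof of Proposition \ref{positive}]
Let $U$ be a pseudoconvex neighborhood of $\ol\Omega$. Then $\chi$ induces
a continuous character of $\mathcal O(U)$, which is evaluation at a point
of $U$, necessarily $q$. As $U$ is arbitrary, $q\in\ol\Omega$.

By Bishop's theorem on Jensen measures (see \cite{Ga}), $\chi$ is
represented by a probability measure $\mu$ on $\ol\Omega$ with
$\log|\chi(g)|\leq\int\log|g|\,d\mu$ for all $g\in A(\Omega)$. By
Bremermann's theorem (see \cite{Si}), a continuous plurisubharmonic
function $u$ on $U$ is a uniform limit on $\ol\Omega$ of finite maxima of
functions $c\log|g|$ with $c>0$ and $g\in\mathcal O(U)$. Hence
\begin{equation}\label{jensen}
u(q)\leq\int u\,d\mu
\end{equation}
for every continuous plurisubharmonic function near $\ol\Omega$, and for
uniform limits of such functions.

Let $f\in A(\Omega)$, $\omega\in\C$ and $u=\operatorname{Re}(\omega f)$.
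If $f$ has a $\mathcal C^2$ extension, then $\partial\ol\partial u=0$ on
$\ol\Omega$, so $u+\epsilon|z|^2$ is plurisubharmonic near $\ol\Omega$ for
each $\epsilon>0$. If $b\Omega$ is locally a continuous graph, then by a
theorem of B.\ Avelin, L.\ Hed and H.\ Persson \cite{AHP} every function
continuous on $\ol\Omega$ and plurisubharmonic on $\Omega$ is a uniform
limit of continuous plurisubharmonic functions defined near $\ol\Omega$.
In either case \eqref{jensen} holds for all $\omega$, and therefore
$f(q)=\int f\,d\mu=\chi(f)$.
\end{proof}

\end{document}
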